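\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Aff}{\mathbb A}
\newcommand{\Hy}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]

\begin{document}

\title[Forms Realized by Local Degrees and Milnor Numbers]
{Quadratic Forms Realized by Local $\Aff^1$-Degrees and $\Aff^1$-Milnor Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which quadratic forms are local $\Aff^1$-degrees of a map at a
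rational zero. In characteristic $0$, a form with anisotropic part of
dimension $r$ is the $\Aff^1$-Milnor number of a polynomial as soon as its
rank is at least $(\frac12+o(1))\,r\log_2r$. The order $r\log r$ is optimal,
even for maps which are not gradients, and it follows that the rank and the
Witt index do not decide whether a form is a local degree. We classify the
local degrees of rank at most $13$, and those of every rank over
non-archimedean local and non-real global fields, in characteristic not $2$.
In characteristic $0$ every local degree of rank at most $11$ is an
$\Aff^1$-Milnor number, and this fails in rank $12$ unless all ternary forms
are isotropic. This answers questions of Quick, Strand and Wilson and of Chan,
Hagedorn, Louwsma and Wijaya.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic different from $2$, let $\m$ be the
maximal ideal of $\OO=k[[x_1,\ldots,x_n]]$, and let $f=(f_1,\ldots,f_n)$, with
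$f_i\in\m$, be a finite map germ. This means that the algebra
\begin{equation}\label{alg}
A:=\frac{\OO}{(f_1,\ldots,f_n)}
\end{equation}
has finite dimension $\mu$, the multiplicity of $f$. If
$f_i=\sum_j a_{ij}x_j$, then the class $E_f$ of $\det(a_{ij})$ spans the socle
of $A$. Any linear map $\phi:A\to k$ with $\phi(E_f)=1$ gives a non-degenerate
symmetric bilinear form
\begin{equation}\label{ekl}
w(f):A\times A\longrightarrow k,\qquad (a,b)\longmapsto\phi(ab),
\end{equation}
whose isometry class does not depend on $\phi$. For $k=\R$, Eisenbud and Levine
\cite{EL} and Khimshiashvili \cite{Kh} proved that its signature is the
topological degree of $f$. Kass and Wickelgren \cite{KW} proved that, over any
field, $w(f)$ is the local degree of $f$ in $\Aff^1$-homotopy theory. Terms of
order greater than $\mu$ affect neither $A$ nor $E_f$, so polynomials and power
series produce the same forms.

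By a form we always mean a non-degenerate symmetric bilinear form. We call a
form a \emph{local degree} if it is isometric to some $w(f)$, in any number of
variables. We call it an \emph{$\Aff^1$-Milnor number} if $f$ can be taken to
be the gradient of a polynomial. A form of rank $\mu$ decomposes as
\begin{equation}\label{witt}
q=q_{an}+\frac{\mu-r}{2}\,\Hy ,
\end{equation}
where $\Hy=\qf{1,-1}$ and $q_{an}$ is anisotropic of rank $r$. We call $r$ the
anisotropic dimension of $q$. The form $q$ is determined by $\mu$ and by its
class in the Witt group $W(k)$.

Quick, Strand and Wilson \cite{QSW} posed the problem of deciding which forms
are local degrees. They solved it for $\mu\le7$, and over finite fields. The
known general restrictions are those of Eisenbud, Levine and Teissier,
$r\le\mu^{1-1/n}$ and, for $\mu>1$, $r\le\mu/2$ \cite[Theorem 3.9]{EL}. In all
these results only $\mu$ and $r$ matter. Having realized $3\Hy+\qf{1,1,1}$ over
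$\R$, the authors of \cite{QSW} ask whether all the forms $3\Hy+\qf{a,b,c}$
occur over a general field, or only some of them. Chan, Hagedorn, Louwsma and
Wijaya \cite{CHLW} ask whether every local degree is an $\Aff^1$-Milnor number.
They prove that this is so for $\mu\le7$, in characteristic different from $2$,
$3$ and $5$.

In Section 2 we write $w(f)$ as a sum over the branches of the curve defined by
all the components of $f$ but one. In Section 3 we choose the terms of this sum
at will, and obtain:

\begin{Theorem}\label{T1}
There is an absolute constant $c$ with the following property. Over a field of
characteristic $0$, every form of anisotropic dimension $r\ge2$ and rank
$$
\mu\ \ge\ \tfrac12\,r\log_2r+c\,r\sqrt{\log_2r}
$$
is an $\Aff^1$-Milnor number. Over any field of characteristic different from
$2$, every form of anisotropic dimension $r\ge2$ and rank
$\mu\ge2r\lceil\log_2r\rceil+r$ is a local degree.
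\end{Theorem}

The forms with $r\le1$ are the local degrees of the maps $ax^\mu$. Thus, in
characteristic $0$, every Witt class contains an $\Aff^1$-Milnor number.

In Section 4 we apply the same sum to the inverse image under $f$ of a generic
line. It shows that a jet of low order, far too low to determine $A$, already
determines most of $w(f)$:

\begin{Theorem}\label{T2}
Let $k$ have characteristic $0$, let $f$ be a finite germ of multiplicity $\mu$
and let $d\ge2$. Let $k_0\subset k$ be a subfield containing the coefficients
of the terms of $f$ of degree less than $d$. There is a class $w_0\in W(k_0)$,
depending only on $d$ and on these terms, such that
$$
w(f)=w_0\otimes k+w_1\quad\text{in }W(k),
$$
where $w_1$ is a form of rank at most $\mu/d$.
\end{Theorem}

This gives an obstruction which involves the coefficients of the form:

\begin{Theorem}\label{T3}
Let $k$ be the field of rational functions in $a_1,\ldots,a_r$ over a field of
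characteristic $0$.
\begin{enumerate}
\item If $r$ exceeds an absolute constant, every local degree over $k$ with
anisotropic part $\qf{a_1,\ldots,a_r}$ has rank $\mu>0.29\,r\log_2r$.
\item Let $\mu=4^{m+1}$ and $r=2\binom{2m}{m}$, with $m$ large, and put
$h=(\mu-r)/2$. Over $\R(a_1,\ldots,a_r)$, the form $h\Hy+\qf{1,\ldots,1}$ of
rank $\mu$ is an $\Aff^1$-Milnor number, while $h\Hy+\qf{a_1,\ldots,a_r}$ is
not a local degree.
\end{enumerate}
\end{Theorem}

By Theorems \ref{T1} and \ref{T3}, the rank needed to realize all anisotropic
forms of dimension $r$ over all fields of characteristic $0$ has order exactly
$r\log r$, both for maps and for gradients. We do not determine the best
constant, which lies between $0.29$ and $1/2$. By part (2) of Theorem \ref{T3},
a classification in terms of $\mu$ and $r$ cannot exist in general.

In Section 5 we show that such a classification does exist in the following
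range:

\begin{Theorem}\label{T4}
Let $q$ be a form of rank $\mu\ge1$ and anisotropic dimension $r$ over a field
of characteristic different from $2$.
\begin{enumerate}
\item $q$ is the local degree of a germ in two variables if and only if
$\mu\ge r^2$.
\item Assume that $r\le4$ or that $\mu\le13$. Then $q$ is a local degree if and
only if either $\mu\ge r^2$, or $r=4$ and $\mu\ge12$.
\end{enumerate}
\end{Theorem}

The necessity in part (1) is the inequality of \cite{EL}. Its sufficiency for
$r=3$ answers the question of \cite{QSW} affirmatively. Part (2) settles the
problem in every rank over the fields on which all forms of rank $5$ are
isotropic. These include the non-archimedean local fields, the global fields
without real places, and the function fields of surfaces over an algebraically
closed field \cite{L}.

We finish by answering the question of \cite{CHLW} for each field of
characteristic $0$:

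\begin{Theorem}\label{T5}
Let $k$ have characteristic $0$. Every local degree of rank at most $11$ is an
$\Aff^1$-Milnor number. A form of rank $12$ is a local degree if and only if
$r\le4$, and it is an $\Aff^1$-Milnor number if and only if $r\le2$. All local
degrees over $k$ are $\Aff^1$-Milnor numbers if and only if every form of rank
$3$ over $k$ is isotropic.
\end{Theorem}

\section{Jordan Blocks and the Branches of a Curve}

We keep the notation (\ref{alg})--(\ref{witt}), and write $\m$ also for the
maximal ideal of $A$. Three known facts will be needed.

\smallskip
(F1) One has $\mu\ge\prod\ord f_i$. Equality holds exactly when the initial
forms of the $f_i$ are a regular sequence \cite[\S12.4]{F}, and then $\gr A$ is
the quotient of the polynomial ring by these initial forms.

\smallskip
(F2) If $\mu\ge2$, we can eliminate variables so that all the $f_i$ lie in
$\m^2$, without changing $A$ or $w(f)$. This is \cite[Theorem 2.12]{QSW}; the
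scalar factor which appears there is absorbed by rescaling $f_1$. After this
reduction $n\le\log_2\mu$, by (F1).

\smallskip
(F3) Let $f_1,\ldots,f_n\in k[[x_0,\ldots,x_n]]$ be such that their
restrictions to $x_0=0$ form a finite germ $\bar f$. Put
\begin{equation}\label{curve}
S=k[[x_0]],\qquad B=\frac{k[[x_0,\ldots,x_n]]}{(f_1,\ldots,f_n)},\qquad
J=\det\Big(\frac{\partial f_i}{\partial x_j}\Big)_{1\le i,j\le n}.
\end{equation}
Then $B$ is a free $S$-module of finite rank. Scheja and Storch
\cite[\S\S3--4]{SS} construct an $S$-linear map $\eta:B\to S$ such that the
pairing $\eta(ab)$ is unimodular, $\eta(Ja)=\Tr_{B/S}(a)$, and the reduction of
$\eta$ modulo $x_0$ sends $E_{\bar f}$ to $1$. They also show that the Jacobian
of a finite germ $f$ equals $\mu E_f$ in $A$.

\smallskip
We begin with the elementary estimate which underlies the inequalities of
\cite{EL}. It bounds $r$ by a number of Jordan blocks.

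\begin{Lemma}\label{blocks}
For every $s\in\m$, the anisotropic dimension of $w(f)$ is at most $\dim A/sA$.
\end{Lemma}

\begin{proof}
Multiplication by $s$ is nilpotent and selfadjoint. Let $U$ be maximal among
the totally isotropic subspaces of $A$ which are stable under $s$. The space
$U^\perp/U$ is Witt equivalent to $A$. If $s^j\ne0=s^{j+1}$ on it for some
$j\ge1$, the image of $s^j$ is stable and totally isotropic, against the
maximality of $U$. Hence $s$ kills $U^\perp/U$, and
$$
r\le\dim U^\perp/sU^\perp=\dim\ker(s|U^\perp)\le\dim\ker s=\dim A/sA.\qedhere
$$
\end{proof}

Let $\partial:W(k((x_0)))\to W(k)$ be the second residue map \cite[Chapter
VI]{L}. For a unit $c\in S$, it sends $\qf{cx_0^m}$ to $\qf{c(0)}$ if $m$ is
odd and to $0$ if $m$ is even. For a unit $b$ of a finite \'etale
$k((x_0))$-algebra $C$, we write $\Tr_C\qf b$ for the form
$(a,a')\mapsto\Tr_{C/k((x_0))}(baa')$.

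\begin{Proposition}\label{branch}
Let $f=(f_0,\ldots,f_n)$ be a finite germ in $x_0,\ldots,x_n$, with
$f_1,\ldots,f_n$ as in \textup{(F3)}. Assume that $J$ is a unit in
$C:=B[1/x_0]$. Then $C$ is \'etale over $k((x_0))$, and
\begin{equation}\label{bf}
w(f)=\partial\,\Tr_C\Big\langle\frac1{f_0J}\Big\rangle\quad\text{in }W(k).
\end{equation}
\end{Proposition}

\begin{proof}
The trace form $\eta(Jab)$ of $C$ is non-degenerate, so $C$ is \'etale. Since
$A=B/f_0B$ has finite length, $f_0$ is a unit in $C$. The form in (\ref{bf}) is
$\beta(a,b)=\eta(ab/f_0)$. As $\eta$ is unimodular, the lattice dual to $B$
under $\beta$ is $f_0B$.

Since $S$ is a discrete valuation ring containing $1/2$, the lattice $B$ has a
$\beta$-orthogonal basis $b_i$. Write $\beta(b_i,b_i)=c_ix_0^{-m_i}$ with $c_i$
a unit. The dual lattice is then $\bigoplus x_0^{m_i}Sb_i$, so $m_i\ge0$ and
\begin{equation}\label{jordan}
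A=\bigoplus_i\,(S/x_0^{m_i})\,b_i .
\end{equation}
Let $\phi(a)$ be the coefficient of $x_0^{-1}$ in $\eta(a/f_0)$. This is a well
defined linear map on $A$. Write $f_i=\sum_{j=0}^na_{ij}x_j$ and
$E'=\det(a_{ij})_{1\le i,j\le n}$. Cramer's rule gives
\begin{equation}\label{transport}
x_0E_f=f_0E'\quad\text{in }B .
\end{equation}
The reduction of $E'$ modulo $x_0$ is $E_{\bar f}$. Hence
$\phi(E_f)=\eta(E')(0)=1$, and $\phi(ab)$ is the form $w(f)$.

The sum (\ref{jordan}) is orthogonal for this form. In its $i$-th term, the
multiples of $x_0^{\lceil m_i/2\rceil}b_i$ form a totally isotropic subspace.
If $m_i$ is even this subspace is its own orthogonal. If $m_i$ is odd it has
codimension one in its orthogonal, and the quotient carries the form
$\qf{c_i(0)}$. The sum of these forms is $\partial\beta$.
\end{proof}

The idea of this proof comes from the real case. The terms of (\ref{jordan})
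are the Jordan blocks of multiplication by $x_0$. Grouping them by size gives
the graded pieces of Jantzen's filtration \cite{J}. Giraldo, G\'omez-Mont and
Marde\v si\'c \cite{GGM} attached forms to these Jordan blocks, and compared
two Artinian quotients of a complete intersection curve by multiplying with the
ratio of the two equations; (\ref{transport}) is this comparison on the socles.
For $k=\R$, formula (\ref{bf}) is a version of the count of oriented
half-branches by Montaldi and van Straten \cite{MvS}.

We now specialize to curves whose branches are smooth. Let $Z_1,\ldots,Z_n$ be
finite non-empty subsets of $k$. Put
\begin{equation}\label{grid}
Z=\prod_iZ_i,\qquad\sigma=\sum_i(|Z_i|-1),\qquad
c_p=\prod_i\ \prod_{z\in Z_i,\,z\ne p_i}(p_i-z)\quad(p\in Z).
\end{equation}
Assume that, for $i\ge1$, the initial form of $f_i$ is
$\prod_{z\in Z_i}(x_i-zx_0)$. By Hensel's lemma, for each $p\in Z$ there is a
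unique arc $\gamma_p(u)=(u,\,pu+O(u^2))$ on which $f_1,\ldots,f_n$ vanish.

\begin{Corollary}\label{smooth}
In this situation, let $f_0(\gamma_p(u))=b_pu^{m_p}+O(u^{m_p+1})$, with
$b_p\ne0$ and $m_p\ge1$ for all $p$. Then $f=(f_0,\ldots,f_n)$ is finite, and
$$
\mu=\sum_{p\in Z}m_p,\qquad
w(f)=\sum_{m_p+\sigma\ \mathrm{odd}}\qf{b_pc_p}\quad\text{in }W(k).
$$
\end{Corollary}

\begin{proof}
By (F1), $B$ has rank $|Z|$ over $S$. The arcs give $|Z|$ distinct
homomorphisms $C\to k((x_0))$, so they identify $C$ with $k((x_0))^Z$. The
length of $B/f_0B$ is the order of the determinant of multiplication by $f_0$,
which is $\sum m_p$. Finally $J(\gamma_p(u))=c_pu^\sigma+O(u^{\sigma+1})$, and
we apply Proposition \ref{branch}.
\end{proof}

\section{Prescribing the Form along the Branches}

In this section $q$ is a form of rank $\mu$ with anisotropic part
$\qf{a_1,\ldots,a_r}$, where $r\ge1$. We realize each $a_i$ on one branch of a
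curve, and arrange that the other branches contribute only hyperbolic planes.
Recall that $\mu\equiv r$ modulo $2$.

\begin{Proposition}\label{maps}
Let $Z$ and $\sigma\ge1$ be as in \textup{(\ref{grid})}. If $r\le|Z|$ and
$\mu\ge\sigma|Z|+r$, then $q$ is the local degree of a germ in $n+1$ variables.
\end{Proposition}

\begin{proof}
Put $f_i=\prod_{z\in Z_i}(x_i-zx_0)$ for $i\ge1$, so that
$\gamma_p(u)=(u,pu)$. The polynomial
$$
\Lambda_p=\prod_i\ \prod_{z\in Z_i,\,z\ne p_i}(x_i-zx_0)
$$
equals $c_pu^\sigma$ on $\gamma_p$ and vanishes on the other arcs. Index the
given coefficients as $a_p$, with $p$ in a subset $P\subset Z$ of $r$ elements,
and set
$$
f_0=\sum_{p\in P}a_px_0^{e_p}\Lambda_p+\sum_{p\notin P}\Lambda_p ,
$$
where the $e_p$ are odd positive integers. By Corollary \ref{smooth}, the Witt
class of $w(f)$ is $\sum_{p\in P}\qf{a_pc_p^2}$, which is that of $q$, and its
rank is $\sigma|Z|+\sum e_p$. The number $\sigma|Z|$ is even, because some
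$|Z_i|$ is even when $\sigma$ is odd. So the $e_p$ can be chosen to make the
rank equal to $\mu$.
\end{proof}

For a gradient, $f_0$ cannot be chosen independently of the curve. We get
around this by starting from a cubic with many nodes, of the type of Segre's
cubic. Let $k$ have characteristic $0$ and put
\begin{equation}\label{cubic}
F_{n,j}=\frac j6\,x_0^3+\sum_{i=1}^n\Big(\frac{x_i^3}3-\frac{x_0x_i^2}2\Big).
\end{equation}
Let $F$ be a polynomial which differs from $F_{n,j}$ by terms of degree at
least $4$, and let $f_i=\partial F/\partial x_i$. For $i\ge1$ the initial form
of $f_i$ is $x_i(x_i-x_0)$. We are therefore in the situation (\ref{grid}),
with
$$
Z=\{0,1\}^n,\qquad\sigma=n,\qquad c_p=(-1)^{n-|p|},\qquad|p|:=\sum p_i .
$$
The series $\psi_p(u):=F(\gamma_p(u))$ satisfy
\begin{equation}\label{psi}
f_0(\gamma_p(u))=\psi_p'(u),\qquad\psi_p(u)=\frac{j-|p|}6\,u^3+O(u^4).
\end{equation}

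\begin{Lemma}\label{perturb}
Adding to $F$ a homogeneous polynomial $G$ of degree $N\ge4$ changes $\psi_p$
by $G(1,p)u^N+O(u^{N+1})$.
\end{Lemma}

\begin{proof}
Put $\Phi(u,y)=F(u,uy)/u^3$. Then $\gamma_p=(u,uy_p(u))$, where $y_p(u)$ is the
critical point of $\Phi(u,\cdot)$ with $y_p(0)=p$. Its Hessian is invertible at
$u=0$. We are adding $u^{N-3}G(1,y)$ to $\Phi$, so $y_p$ moves by $O(u^{N-3})$.
The critical value thus changes by
$$
u^{N-3}G(1,p)+O(u^{N-2})+O(u^{2N-6}),
$$
and $2N-6\ge N-2$.
\end{proof}

\begin{Proposition}\label{gradients}
Let $k$ have characteristic $0$, let $n$ be even and let $j$ be an integer with
$3\le j\le n$. If
$$
r\le\binom nj\qquad\text{and}\qquad\mu\ge2^{n+1}+j\binom nj ,
$$
then $q$ is the $\Aff^1$-Milnor number of a polynomial in $n+1$ variables.
\end{Proposition}

\begin{proof}
Let $Y=\{p\in Z:|p|=j\}$, and index the given coefficients as $a_p$, with $p$
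in a subset $P\subset Y$. Let $D\ge4$ be the even one of the numbers $j$ and
$j+1$. Choose even integers $N_p\ge D$ for $p\in P$. For $p\in Y\setminus P$
put $N_p=D+1$ and $a_p=1$.

For $F=F_{n,j}$ the arcs are lines, and $\psi_p=0$ for $p\in Y$. If $N\ge D$
and $p\in Y$, the monomial $x_0^{N-j}\prod_ix_i^{p_i}$ takes the value $1$ at
$(1,p)$, and the value $0$ at $(1,p')$ for the other $p'\in Y$. We add to $F$
linear combinations of these monomials, successively in the degrees
$N=D,D+1,\ldots,\max N_p$. By Lemma \ref{perturb} we can do it so that
$$
\psi_p(u)=\frac{a_pc_p}{N_p}\,u^{N_p}+O(u^{N_p+1})\qquad\text{for all }p\in Y.
$$
By (\ref{psi}), we have $m_p=N_p-1$ and $b_p=a_pc_p$ for $p\in Y$, and $m_p=2$
for $p\notin Y$. Since $\sigma=n$ is even, exactly the points of $P$ contribute
in Corollary \ref{smooth}. Hence $w(\nabla F)$ has the Witt class of $q$. Its
rank is
$$
2^{n+1}+(D-2)\binom nj-r+\sum_{p\in P}(N_p-D).
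$$
The last sum is an arbitrary non-negative even integer, so the rank can be made
equal to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The second assertion is Proposition \ref{maps} for $Z=\{0,1\}^n$ and
$n=\lceil\log_2r\rceil$, since $r\le2^n<2r$.

Proposition \ref{gradients} gives a finite bound for each $r$, so in the first
assertion we may assume that $r$ is large. Let $n$ be the least even integer
with $\binom n{n/2}\ge r$. Then $\binom n{n/2}<4r$, and Stirling's formula
gives
$$
2^n=O(r\sqrt n),\qquad n=\log_2r+O(\log\log r).
$$
Let $j=n/2-t$ be the least integer with $\binom nj\ge r$. We have $t\ge0$ and
$$
\frac14<\binom nj\Big/\binom n{n/2}
=\prod_{i=1}^t\Big(1-\frac{2i-1}{n/2+i}\Big)\le e^{-t^2/n}.
$$
Hence $t=O(\sqrt n)$, and in particular $j\ge3$. By the minimality of $j$,
$$
j\binom nj=(n-j+1)\binom n{j-1}<\Big(\frac n2+t+1\Big)r .
$$
The bound of Proposition \ref{gradients} is therefore at most
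$\frac12r\log_2r+O(r\sqrt{\log r})$.
\end{proof}

\section{The Witt Class and the Jets of $f$}

Throughout this section $k$ has characteristic $0$ and $f=(f_1,\ldots,f_n)$ is
a finite germ with Jacobian $J$. We divide the branches of the inverse image of
a generic line into two groups, according to their ramification over the line.
There are few highly ramified branches, and the others do not feel the terms of
high order of $f$.

Let $K=k(t_1,\ldots,t_n)$. The germ
$$
(s,\ f_1-st_1,\ \ldots,\ f_n-st_n)
$$
over $K$, in the variables $s,x_1,\ldots,x_n$, has algebra $A\otimes K$ and
socle element $E_f$. We form the rings $B$ and $C=B[1/s]$ of Section 2, with
$s$ in the role of $x_0$.

The element $J$ is a unit in $C$. Indeed, $\OO$ is free of rank $\mu$ over
$k[[y_1,\ldots,y_n]]$, where $y_i=f_i$, and $B$ is obtained from $\OO$ by the
base change $y_i\mapsto st_i$. Since $J=\mu E_f\ne0$ in $A$ and $\OO$ is a
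domain, the norm $\Delta(y)$ of $J$ is not zero. The norm of $J$ in $B$ is
$\Delta(st)$, which is not zero because the $t_i$ are indeterminates.

By Proposition \ref{branch}, $C$ is a product of finite extensions $M$ of
$K((s))$, and
\begin{equation}\label{sum}
w(f)\otimes K=\sum_M\partial\,\Tr_M\Big\langle\frac1{sJ}\Big\rangle
\quad\text{in }W(K).
\end{equation}
As the characteristic is $0$, we can write $M=L((u))$, with $L$ finite over $K$
and $s=cu^e$, $c\in L^\times$. Here $e=e_M$ is the ramification index, $L=L_M$
is the residue field, and
\begin{equation}\label{degree}
\sum_Me_M[L_M:K]=\mu .
\end{equation}

\begin{Lemma}\label{high}
For $b\in M^\times$, the class $\partial\Tr_M\qf b$ is represented by a form of
rank at most $[L:K]$.
\end{Lemma}

\begin{proof}
Up to a square, $b=\lambda u^m$ with $\lambda\in L^\times$. The field $M$ is
the direct sum of the spaces $V_i=u^iL((s))$, for $i$ modulo $e$, and the trace
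vanishes on $V_i$ unless $i\equiv0$. So $V_i$ and $V_{i'}$ are orthogonal
unless $i+i'+m\equiv0$. The spaces $V_i$ with $2i+m\not\equiv0$ are thus paired
into hyperbolic spaces.

If $2i+m=he$, the form on $V_i$ is $s^h$ times the form
$e\Tr_{L/K}(\lambda c^{-h}aa')$, which is defined over $K$ and has rank
$[L:K]$. Its residue is $0$ when $h$ is even. There are at most two such
classes $i$. When there are two, they differ by $e/2$, and the corresponding
numbers $h$ have opposite parity.
\end{proof}

Let $C_{<d}$ be the product of the factors $M$ with $e_M<d$.

\begin{Lemma}\label{low}
Let $f'$ be a finite germ with $f'\equiv f$ modulo $\m^d$, and define $J'$ and
$C'_{<d}$ accordingly. The forms $\Tr_{C_{<d}}\qf{1/(sJ)}$ and
$\Tr_{C'_{<d}}\qf{1/(sJ')}$ over $K((s))$ are isometric.
\end{Lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $K((s))$, with Galois group $\Gamma$
and valuation $v$, where $v(s)=1$. The valuation of a vector is the minimum of
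those of its entries. The $K((s))$-homomorphisms $C\to\Omega$ correspond to the
solutions $\xi\in\Omega^n$ of
$$
f(\xi)=st,\qquad v(\xi)>0 .
$$
Let $X$ be the finite set of those solutions for which $M_\xi=K((s))(\xi)$ has
ramification index less than $d$. Its $\Gamma$-orbits correspond to the factors
of $C_{<d}$. Define $X'$ in the same way for $f'$.

We will construct a $\Gamma$-equivariant bijection $X\to X'$,
$\xi\mapsto\xi'$, with
\begin{equation}\label{unit}
v\Big(\frac{J'(\xi')}{J(\xi)}-1\Big)>0 .
\end{equation}
This suffices. Indeed, $\xi$ and $\xi'$ then have the same stabilizer, so
$M_\xi=M_{\xi'}$, and by Hensel's lemma $J'(\xi')/J(\xi)$ is a square in this
field.

Let $D_i$ be the derivation $\partial/\partial t_i$, acting on the coefficients
of the series in $K((s))$. It extends uniquely to $\Omega$. The extensions
commute with each other and with $\Gamma$, and they preserve every intermediate
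field. The elements of $\Omega$ are Puiseux series in $s$, on which $D_i$ again
acts coefficientwise, so $v(D_iz)\ge v(z)$. For $\delta\in\Omega^n$ with
$v(\delta)>0$ put
$$
T_\delta z=\sum_{\alpha}\frac{\delta^\alpha}{\alpha!}\,D^\alpha z .
$$
This series converges in the finite extension of $K((s))$ generated by $z$ and
$\delta$. By Leibniz' rule $T_\delta$ is a field homomorphism
$\Omega\to\Omega$. It fixes $k$ and $s$, it sends $t$ to $t+\delta$, and
\begin{equation}\label{lip}
v(T_\delta z-T_\varepsilon z)\ge v(z)+v(\delta-\varepsilon).
\end{equation}
Taking $\varepsilon=0$ we get $v(T_\delta z/z-1)>0$ for $z\ne0$. Hence
$T_\delta$ is an isometry, and $T_\delta(g(\xi))=g(T_\delta\xi)$ for $g\in\OO$.

Let $\xi\in X$. Then $v(\xi)>1/d$, so that
$$
f'(\xi)=s(t+H),\qquad H\in M_\xi^n,\quad v(H)>0 .
$$
By (\ref{lip}), the map $\delta\mapsto-T_\delta H$ is a contraction of the
complete set $\{\delta\in M_\xi^n:v(\delta)>0\}$. Let $\delta$ be its fixed
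point and put $\xi'=T_\delta\xi\in M_\xi^n$. We have $v(\xi')>0$ and
$$
f'(\xi')=T_\delta\big(s(t+H)\big)=s(t+\delta-\delta)=st .
$$
Hence $\xi'\in X'$. The uniqueness of the fixed point shows that
$\xi\mapsto\xi'$ is equivariant. The equation $f(\xi')=s(t+\delta)$ recovers
$\delta$ from $\xi'$, and $T_\delta$ is injective, so $\xi\mapsto\xi'$ is
injective. Exchanging $f$ and $f'$ gives $|X'|\le|X|$, so it is bijective.

It remains to prove (\ref{unit}). Apply the $D_j$ to the equations $f(\xi)=st$
and $f'(\xi)=s(t+H)$, and take determinants:
$$
J(\xi)\det(D_j\xi_i)=s^n,\qquad
J'(\xi)\det(D_j\xi_i)=s^n\det\big(\mathrm{Id}+(D_jH_i)\big).
$$
Since $v(D_jH)>0$, we get $v(J'(\xi)/J(\xi)-1)>0$. As
$J'(\xi')=T_\delta(J'(\xi))$, this gives (\ref{unit}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $f'_i$ be the sum of $x_i^d$ and the terms of $f_i$ of degree less than
$d$. The quotient $k[x]/(f')$ is spanned by the monomials with all exponents
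less than $d$, so $f'$ is a finite germ. It is defined over $k_0$.

Carry out the construction (\ref{sum}) for $f'$ over $K_0=k_0(t_1,\ldots,t_n)$.
Let $\tilde w_0\in W(K_0)$ be the sum of the terms with $e_M<d$. When scalars
are extended to $K((s))$, a factor $L((u))$ becomes $(L\otimes_{K_0}K)((u))$,
which is a product of fields with the same ramification index. By Lemma
\ref{low}, the terms with $e_M<d$ in the sum (\ref{sum}) for $f$ therefore add
up to $\tilde w_0\otimes K$. By Lemma \ref{high} and (\ref{degree}), the other
terms add up to the class of a form $\tilde w_1$ of rank at most $\mu/d$. Thus
$$
w(f)\otimes K=\tilde w_0\otimes K+\tilde w_1 .
$$
Embed $K$ in $k((t_1))\cdots((t_n))$, and apply $n$ times the sum of the first
and second residue maps. We get a homomorphism $W(K)\to W(k)$ which sends
$\qf g$ to the rank one form given by the leading coefficient of $g$. It is a
left inverse of extension of scalars, and it is compatible with the analogous
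homomorphism $W(K_0)\to W(k_0)$. Applying it to the last equation proves the
Theorem.
\end{proof}

To pass from Theorem \ref{T2} to Theorem \ref{T3} we use a valuation of rank
$r$. This is a variant of the standard argument showing that
$\qf{a_1,\ldots,a_r}$ has essential dimension $r$; see \cite{R} for that
result.

\begin{proof}[Proof of Theorem \ref{T3}]
1) Let $v:k^\times\to\Z^r$ be the lexicographic monomial valuation, which is
trivial on the constants and sends the $a_i$ to the standard basis. Let
$V=(\Z/2)^r$. Sending $\qf a$ to the class of $v(a)$ in $V$ defines a
homomorphism
$$
\theta:W(k)\longrightarrow\mathbb F_2[V]
$$
to the group algebra of $V$. Indeed, the relations $\qf{ab^2}=\qf a$ and
$\qf a+\qf{-a}=0$ are clearly respected. In the relation
$\qf a+\qf b=\qf{a+b}+\qf{ab(a+b)}$, the two sides have the same pair of
classes if $v(a)\ne v(b)$, and both sides go to $0$ if $v(a)=v(b)$.

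Let $w(f)$ have anisotropic part $\qf{a_1,\ldots,a_r}$, and put
$\ell=\log_2\mu$. By (F2) we may assume $n\le\ell$. Let $k_0$ be generated over
$\Q$ by the coefficients of the terms of $f$ of degree less than $d$. Its
transcendence degree is at most $N=n\binom{n+d-1}n$. Elements whose values are
linearly independent over $\Z$ are algebraically independent over $\Q$. Hence
$v(k_0^\times)$ is free of rank at most $N$, and its image $V_0\subset V$ has
dimension at most $N$.

Apply $\theta$ to the equation of Theorem \ref{T2}. The support of
$\theta(w(f))$ is the standard basis of $V$, and at most $N$ of its elements
lie in $V_0$. The support of $\theta(w_0\otimes k)$ is contained in $V_0$. That
of $\theta(w_1)$ has at most $\mu/d$ elements. Therefore
\begin{equation}\label{count}
r\le\frac\mu d+n\binom{n+d-1}n .
\end{equation}
Take $\beta=0.292$ and $d=\lceil\beta\ell\rceil$. The binomial expansion of
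$1=\big(\frac1{1+\beta}+\frac\beta{1+\beta}\big)^{n+d-1}$ gives
$$
\binom{n+d-1}n\le(1+\beta)^n\Big(1+\frac1\beta\Big)^{d-1}\le\mu^{0.997},
$$
because $\log_2(1+\beta)+\beta\log_2(1+1/\beta)=0.9961\ldots$\,. For large
$\mu$, (\ref{count}) becomes
$$
r\le\frac\mu{0.292\,\ell}+\ell\mu^{0.997}<\frac\mu{0.29\,\ell}.
$$
Since $\mu\ge r$, this proves the assertion.

2) Let $n=2m+1$, and consider over $\R$ the cubic (\ref{cubic}) with $j=n/2$.
By (\ref{psi}), $m_p=2$ and $b_p=(j-|p|)/2$ for all $p$. Now $\sigma=n$ is odd,
so every branch contributes in Corollary \ref{smooth}. The gradient has
multiplicity $2^{n+1}=\mu$, and its form has signature
$$
\sum_{i=0}^n(-1)^{n-i}\operatorname{sign}\Big(\frac n2-i\Big)\binom ni
=2\sum_{i=0}^m(-1)^{i+1}\binom ni=2(-1)^{m+1}\binom{2m}m=\pm r .
$$
Adding $-z^2/2$, with $z$ a new variable, changes the sign of the form. Hence
$h\Hy+\qf{1,\ldots,1}$ is an $\Aff^1$-Milnor number over $\R$ and over its
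extensions. On the other hand $\mu/r=O(\sqrt m)$ and $\log_2r\ge m$. For large
$m$, part 1) excludes $h\Hy+\qf{a_1,\ldots,a_r}$.
\end{proof}

\section{Forms of Small Rank}

\subsection{Local Degrees}

In small rank, the bound of Lemma \ref{blocks} for a general linear form
matches the construction of Proposition \ref{maps}.

\begin{Lemma}\label{small}
Let $k$ be infinite, let $f_i\in\m^2$ for all $i$, and let $\mu\le13$. Let $Q$
be the span of the quadratic parts of the $f_i$, and let $\lambda$ be the
minimum of $\dim A/lA$ over the linear forms $l$. Then $\lambda\le3$, unless
$n=3$, $\mu\ge12$ and $Q$ is spanned by two coprime quadrics. In that case
$\lambda\le4$.
\end{Lemma}

\begin{proof}
The minimum is attained on a Zariski open set of linear forms, so we may assume
$k$ algebraically closed. By (F1), $n\le3$. If $n=1$, then $\lambda=1$. If
$n=2$, then $\lambda=\min\ord f_i$, and $\lambda^2\le\mu$ by (F1).

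Let $n=3$, with coordinates $x,y,z$. If $\dim Q\le1$, then (F1), applied to
suitable linear combinations of the $f_i$, gives $\mu\ge18$. Suppose that the
elements of $Q$ have a common linear factor $x$. The substitution of $x^2$ for
$x$ doubles the multiplicity and gives each $f_i$ order at least $3$, so
$2\mu\ge27$. Both cases are excluded.

If $\dim Q=2$, then $Q$ is spanned by two coprime quadrics, and $\mu\ge12$ by
(F1). They remain coprime modulo a general $l$, so $\lambda\le4$.

Let $\dim Q=3$. We claim that a general $l$ divides no non-zero element of $Q$.
Granting this, $Q$ maps onto the quadrics in two variables modulo $l$, and
$\lambda=3$ by Nakayama's lemma.

Suppose that the claim is false. A conic contains at most two lines, so the
singular conics fill the plane $\mathbb P(Q)$. A sum of two independent squares
has rank $2$, so we may choose the coordinates with $xy\in Q$. Write an element
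of $Q$ as
$$
g=\alpha x^2+\beta y^2+\gamma xy+\delta xz+\varepsilon yz+\zeta z^2 ,
$$
and regard the coefficients as linear functions on $Q$. The discriminant of
$g+\tau xy$ vanishes for all $\tau$. This gives
$$
\zeta=0,\qquad\delta\varepsilon=0,\qquad\alpha\varepsilon^2+\beta\delta^2=0 .
$$
By symmetry we may assume $\varepsilon=0$ on $Q$. Then $\beta=0$ or $\delta=0$
on $Q$. In the first case $x$ is a common factor. In the second
$Q\subset k[x,y]$, and only linear forms in $x,y$ divide its non-zero elements.
Both are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We first construct the germs. For $r\le1$ take $(ax^\mu,y)$. For $r\ge2$ and
$\mu\ge r^2$, apply Proposition \ref{maps} with $n=1$ and $|Z_1|=r$. The field
has enough elements, since $r\le2$ when $k$ is finite. For $r=4$ and
$\mu\ge12$, apply it with $Z=\{0,1\}^2$.

For the necessity we may assume $k$ infinite, because anisotropic forms remain
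anisotropic over $k(t)$. In two variables, Lemma \ref{blocks} for a general
linear form gives $r\le\min\ord f_i$, so $r^2\le\mu$ by (F1). This proves part
(1).

In part (2) the condition holds automatically if $r\le4$ and $\mu\ge14$. If
$\mu\le7$, then (F2) reduces us to part (1). If $8\le\mu\le13$, then (F2) and
Lemmas \ref{blocks} and \ref{small} show that either $r\le3$, or $r=4$ and
$\mu\ge12$. When $r=3$ the rank is odd, hence at least $9$.
\end{proof}

\subsection{Milnor Numbers}

We now let $k$ have characteristic $0$. Adding $cz^2/2$ to a polynomial, with
$z$ a new variable, multiplies its $\Aff^1$-Milnor number by $\qf c$. It is
therefore enough to realize forms up to a scalar factor.

\begin{Lemma}\label{list}
A form is an $\Aff^1$-Milnor number if $r\le1$, if $r=2$ and $\mu\ge4$, or if
$r=3$ and $\mu\in\{9,11\}$.
\end{Lemma}

\begin{proof}
For $r\le1$ take $F=ax^{\mu+1}/(\mu+1)$.

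For $r=2$ the rank is even, and we take $F=xy^2/2+bx^{\mu-1}/(\mu-1)$; compare
\cite{KW}, \cite{CHLW}. The algebra $A$ has the basis $1,x,\ldots,x^{\mu-2},y$,
with $xy=0$ and socle element $bx^{\mu-2}=-y^2/2$. The Witt class is
$\qf{b,-2}$, which is an arbitrary binary form up to a factor.

For $r=3$ and $\mu=9$ take
$$
F=\frac{x^2y^2}2-\frac{x^4}{4a}-\frac{y^4}{4b},\qquad ab\ne0,1 .
$$
The algebra $A$ is graded, with Hilbert function $(1,2,3,2,1)$, so the Witt
class is that of the form on the part of degree $2$. We have $x^4=ax^2y^2$,
$y^4=bx^2y^2$ and $x^3y=xy^3=0$. This form is thus a multiple of
$\qf{1,a,b-1/a}$. Given $a$, we can choose $b\ne0$ so that $b-1/a$ lies in any
prescribed square class of $k^\times$.

For $r=3$ and $\mu=11$ take
$$
F=xyz-\frac{x^4}{4a}-\frac{y^4}{4b}-\frac{z^4}{4c},\qquad abc\ne0 .
$$
This is the singularity $T_{4,4,4}$, whose Milnor number is $11$ \cite{AGV}.
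Let $I\subset A$ be generated by $x^2y$ and the five monomials obtained from it
by permuting the variables. The relation $x^2y=xz^3/c$ and its analogues give
$I=\m I$, so $I=0$. It follows that $\m^5=0$, and that $A$ has the basis
consisting of $1$, $xyz$ and $x^i,y^i,z^i$ for $1\le i\le3$. The ideal $\m^3$
has dimension $4$ and is totally isotropic, with orthogonal $\m^2$. The
quotient has the orthogonal basis $x^2,y^2,z^2$. The squares of these elements
are $a$, $b$ and $c$ times $xyz$. Hence the Witt class is a multiple of
$\qf{a,b,c}$.
\end{proof}

\begin{Lemma}\label{twelve}
An $\Aff^1$-Milnor number of rank $12$ has anisotropic dimension at most $2$.
\end{Lemma}

\begin{proof}
Up to a scalar factor, $w(f)$ depends only on the algebra $A$. By the splitting
lemma we may therefore assume $f=\nabla F$ with $F\in\m^3$. Since $r$ is even,
Lemmas \ref{blocks} and \ref{small} leave only the case where $n=3$ and $Q$ is
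spanned by two coprime quadrics.

The partial derivatives of the cubic part of $F$ are then linearly dependent.
After a linear change of coordinates, this cubic part does not involve $z$.
Hence $F_x$ and $F_y$ have coprime quadratic initial forms $g_1,g_2\in k[x,y]$,
and $F_z$ has order at least $3$. As $\mu=2\cdot2\cdot3$, (F1) shows that
$\gr A$ is the quotient by $g_1$, $g_2$ and a cubic. Its Hilbert function is
$(1,3,4,3,1)$, so $\m^5=0$ and $\dim\m^3=4$.

Two coprime binary quadrics generate all binary cubics, and $g_1,g_2\in\m^3$ in
$A$. So $(x,y)^3\subset\m^4$ and $(x,y)^4=0$ in $A$. The ideal
$I=\m^3+(x,y)^2$ therefore has square zero. The image of $(x,y)^2$ in
$\m^2/\m^3$ has dimension $3-2=1$, so $\dim I=5$. Thus $w(f)$ contains $5\Hy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By Theorem \ref{T4}, Lemma \ref{list} covers all the local degrees with
$\mu\le11$, and also all those with $r\le2$. The statements on rank $12$ follow
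from Theorem \ref{T4} and Lemmas \ref{list} and \ref{twelve}.

If every form of rank $3$ is isotropic, then $r\le2$ always, so every local
degree is an $\Aff^1$-Milnor number. Otherwise some form $\qf{1,a,b}$ is
anisotropic. Then so is $\qf{1,a,b,ab}$, the norm form of a quaternion division
algebra \cite[Chapter III]{L}. The form $4\Hy+\qf{1,a,b,ab}$ is a local degree
and is not an $\Aff^1$-Milnor number.
\end{proof}

\subsection{Examples}

\begin{Example}
For $Z=\{0,1,-1\}$ and $a,b,c\in k^\times$, Proposition \ref{maps} gives the
plane map
\begin{align*}
f_0&=x_0\big(a(x_1^2-x_0^2)+bx_1(x_1+x_0)+cx_1(x_1-x_0)\big),\\
f_1&=x_1^3-x_0^2x_1 .
\end{align*}
Its local degree is $3\Hy+\qf{a,b,c}$, the form asked for in \cite{QSW}.
\end{Example}

\begin{Example}
Let $f=(x_0x_1x_2,\ x_1^2-x_0^2,\ x_2^2-x_0^2)$. Here $Z=\{1,-1\}^2$,
$\sigma=2$, $m_p=3$, $b_p=p_1p_2$ and $c_p=4p_1p_2$. By Corollary \ref{smooth},
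$$
w(f)=4\Hy+\qf{1,1,1,1}.
$$
Over a subfield of $\R$ this is not an $\Aff^1$-Milnor number. In topological
terms, $f$ has multiplicity $12$ and degree $4$, and no real gradient, in any
number of variables, has these two invariants.
\end{Example}

\begin{Example}
Let $f$ and $f'$ be real finite germs, of multiplicities $\mu$ and $\mu'$,
which agree modulo $\m^d$. Taking signatures in Theorem \ref{T2}, with
$k_0=\R$, we obtain
$$
|\deg f-\deg f'|\le\frac{\mu+\mu'}d .
$$
Equality holds for $f=x^d$ and $f'=-x^d$, with $d$ odd.
\end{Example}

\end{document}
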